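\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\FP}{\mathrm{FP}}
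\numberwithin{equation}{section}

\title[Rank-finiteness in odd exponent]{Rank-finiteness for fusion categories of odd exponent over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, for every number field $K$, only finitely many spherical
fusion categories of given rank and odd Frobenius--Schur exponent have
Frobenius--Perron dimension in $K$. For dimensions of prime degree,
second indicators give the bound $r^{2^{r+1}}$ in rank $r$, independently
of the field. For an arbitrary fusion category of given rank with
dimension in $K$, we bound the dimension polynomially by that of its
largest fusion subcategory of rational or quadratic dimension. This
reduces Ostrik's finiteness question over any number field to its
quadratic subfields.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
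Landau proved that only finitely many finite groups have a given number
of conjugacy classes \cite{Landau}. Ostrik asked whether, in the same
way, only finitely many fusion categories over $\C$ have a given number
of simple objects \cite{OstrikRank2}. Landau's argument writes $1$ as a
sum of boundedly many unit fractions. It carries over to fusion categories
of integer Frobenius--Perron dimension, with formal codegrees in place
of the orders of centralizers \cite[Proposition~8.38]{ENO}. It fails for
irrational dimensions, because a small formal codegree can have a very
large Galois conjugate. This paper controls those conjugates in every
rank. Our general reference for fusion categories is \cite{EGNO}.

The \emph{rank} of a fusion category $\cC$ is the number of isomorphism
classes of its simple objects. We call $\Q(\FPdim(\cC))$ its
\emph{dimension field}. If $\cC$ is spherical, its \emph{exponent} is its
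Frobenius--Schur exponent, that is, the order of the twist of its Drinfeld
center \cite[Theorem~5.5]{NSExp}. The exponent is odd exactly when
$\dim(\cC)$ has odd norm \cite[Theorem~3.9]{BNRW}. Our main result answers
Ostrik's question for these categories over each number field.

\begin{theorem}\label{thm:main}
Let $r\geq1$ and let $K$ be a number field. Up to tensor equivalence,
there are only finitely many spherical fusion categories of rank $r$ and
odd exponent whose Frobenius--Perron dimension lies in $K$.
\end{theorem}

We assume neither a braiding, nor pseudo-unitarity, nor commutative fusion
rules. The class contains the even parts of the Haagerup and extended
Haagerup subfactors \cite{EvansGannon,GannonMorrison}. When the dimension
field has prime degree, the field need not be fixed and the result is
effective: $\FPdim(\cC)\leq r^{2^{r+1}}$ (Theorem~\ref{thm:uniform}).

The passage from quadratic fields to general fields needs no assumption
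on the exponent and no pivotal structure. For a fusion category $\cC$, put
\[
 M(\cC)=\max\bigl\{\FPdim(\cB):\cB\subseteq\cC\text{ a fusion subcategory},\
 [\Q(\FPdim(\cB)):\Q]\leq2\bigr\}.
\]

\begin{theorem}\label{thm:reduction}
Let $r\geq1$ and let $K$ be a number field. There is a constant $c(r,K)$
such that every fusion category $\cC$ of rank $r$ with $\FPdim(\cC)\in K$
satisfies
\[
 \FPdim(\cC)\leq c(r,K)\,M(\cC)^{16r^2}.
\]
\end{theorem}

Consequently, rank-finiteness holds over $K$ if and only if it holds over
each quadratic subfield of $K$ (Corollary~\ref{cor:reduction}). We do not
settle Ostrik's question in full. Two things remain open: quadratic
dimension fields in even exponent, and uniformity in $K$ in composite
degree. The constant $c(r,K)$ is ineffective.

Besides the weakly integral case, finiteness in every rank is known for
modular categories \cite{BNRW} and for braided and $G$-crossed braided
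fusion categories \cite{JMNR}. Without such structure, Ostrik classified
rank two \cite{OstrikRank2} and pivotal rank three \cite{OstrikRank3}.
Dong, Palcoux and Plessis \cite{DPP} bounded the dimension in pivotal rank
four by means of indicator inequalities, and classified the resulting
fusion rings. Their estimates depend on there being few formal codegrees.
We use instead the Galois action on the center \cite{CosteGannon,DLN}
and its relation to formal codegrees
\cite{OstrikCodegrees,OstrikRank3,Schopieray}. Gannon and Schopieray
\cite{GannonSchopieray} introduced fusion subcategories defined by fields
of dimensions, and \cite{PSYZ} relates Galois orbits to centralizers.
Lemma~\ref{lem:equality} and Step~1 in the proof of
Proposition~\ref{prop:subcategory} are in the spirit of those papers.
Lemma~\ref{lem:indicator} is an analogue of the Galois formulas for second
indicators of modular data of odd order \cite{CosteGannonCongruence} and
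for higher Gauss sums \cite{NSW}. The Diophantine input is the bound of
Corvaja and Zannier \cite{CZ} on common divisors of $u-1$ and $v-1$.

The proof starts in Section~\ref{sec:galois} with central units $U_\sigma$
of the Grothendieck ring, whose eigenvalues are the ratios $f/\sigma(f)$
of formal codegrees. Section~\ref{sec:uniform} shows that, in odd
exponent, one of these units is the sum of the self-dual simple objects.
This restores Landau's argument in prime degree.
Section~\ref{sec:subcategory} attaches to each formal codegree $f$ a fusion
subcategory whose dimension lies in $\Q(\FPdim(\cC)/f)$ and bounds the
height of $\FPdim(\cC)/f$. Section~\ref{sec:reduction} bounds the norm of
$\FPdim(\cC)$ by a product of ideals measuring congruences between the
eigenvalues of the $U_\sigma$. When $\FPdim(\cC)/f$ is quadratic, the
corresponding ideal is controlled by the attached subcategory. In higher
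degree it is small by the theorem of Corvaja and Zannier.

\section{Formal codegrees and Galois conjugates of the unit}\label{sec:galois}
All fusion categories are over $\C$. Let $\cC$ be one of rank $r$, with
set of simple objects $\cO(\cC)$ and Grothendieck ring $R=K_0(\cC)$. Put
\[
 d_X=\FPdim(X),\qquad \Delta=\FPdim(\cC)=\sum_{X\in\cO(\cC)}d_X^2.
\]
Write $\tr(\xi)$ for the coefficient of $\one$ in $\xi\in R\otimes\C$. The
simple objects are orthonormal for the form
$\langle\xi,\eta\rangle=\tr(\xi\eta^*)$, and $R\otimes\C$ is a
finite-dimensional $C^*$-algebra. Left or right multiplication by an object
$V$ has operator norm $\FPdim(V)$. Indeed, the product of this operator
with its adjoint is multiplication by $V\otimes V^*$ or $V^*\otimes V$,
which has spectral radius $\FPdim(V)^2$. In particular, every ring
homomorphism $\chi:R\to\C$ satisfies $|\chi(X)|\leq d_X$ and
$\chi(X^*)=\overline{\chi(X)}$.

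A tensor functor is \emph{dominant} if every simple object of its target
is a summand of an object in its image.

\begin{lemma}\label{lem:equality}
\begin{enumerate}
\item If a ring homomorphism $\chi:R\to\C$ agrees with $\FPdim$ on an
object $V$, it agrees with $\FPdim$ on the fusion subcategory generated
by $V$.
\item Let $\sigma\in\Aut(\C)$ fix $\Delta$. Then $\sigma$ fixes
$\FPdim(\cB)$ whenever $\cB$ is a fusion subcategory of $\cC$, or the
target of a dominant tensor functor from $\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $\chi$ agrees with $\FPdim$ on all tensor products of copies of
$V$ and $V^*$. Since $|\chi(X)|\leq d_X$, the triangle inequality forces
$\chi(X)=d_X$ for each simple summand $X$ of such a product.

In (2), the homomorphism $\sigma\circ\FPdim$ takes equal values on $X$ and
$X^*$, so it is real. Hence $\sigma(\Delta)=\sum_X|\sigma(d_X)|^2$, and
$\sigma$ fixes $\Delta$ if and only if $|\sigma(d_X)|=d_X$ for every simple
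$X$. This condition passes to fusion subcategories. If $G:\cC\to\cB$ is a
tensor functor, then
\[
 d_X=|\sigma(d_X)|\leq\sum_{W\in\cO(\cB)}[G(X):W]\,|\sigma(d_W)|
 \leq\sum_{W\in\cO(\cB)}[G(X):W]\,d_W=d_X.
\]
So the condition also holds for all simple summands $W$ of $G(X)$.
\end{proof}

Let $\Irr(R)$ be the set of irreducible representations of $R\otimes\C$.
For $E\in\Irr(R)$ put $m_E=\dim E$. The \emph{formal codegree} $f_E$ is the
scalar by which $\sum_X\Tr_E(X)X^*$ acts on $E$. It is a positive algebraic
integer, and
\begin{equation}\label{eq:trace}
 \tr(\xi)=\sum_E\frac{\Tr_E(\xi)}{f_E},\qquad
 \sum_E\frac{m_E}{f_E}=1,\qquad \sum_Em_E^2=r;
\end{equation}
see \cite{OstrikCodegrees} and \cite[Section~2.3]{OstrikRank3}. The
Frobenius--Perron representation, denoted $\FP$, has formal codegree
$\Delta$. The group $\Aut(\C)$ permutes $\Irr(R)$, with $m_{\sigma E}=m_E$
and $f_{\sigma E}=\sigma(f_E)$. Thus every conjugate of a formal codegree is
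real and at least one, and $[\Q(\Delta):\Q]\leq r$.

\medskip\noindent\textbf{The center.}
For the rest of this section $\cC$ is spherical of exponent $N$. Let
$\cZ=\cZ(\cC)$, let $F:\cZ\to\cC$ be the forgetful functor, and let $I$ be
its right adjoint. Then
\begin{equation}\label{eq:induction}
 FI(X)\cong\bigoplus_{W\in\cO(\cC)}W\otimes X\otimes W^*,\qquad
 I(X)\otimes A\cong I(X\otimes F(A)).
\end{equation}
Let $s$ be the $S$-matrix of $\cZ$ divided by $\dim(\cC)$, and let $T$ be
the diagonal matrix of the twists $\theta_A$. We index the unit of $\cZ$ by
$0$, so that $s_{0A}=\dim(A)/\dim(\cC)$ is real and nonzero. We use the
following known facts.

\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item The category $\cZ$ is modular. The matrix $s$ is symmetric and
unitary, and $(sT)^3=s^2$. The characters of $K_0(\cZ)$ are the distinct
maps $\chi_B(A)=s_{AB}/s_{0B}$, for $B\in\cO(\cZ)$, and the Verlinde
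formula holds \cite{MugerCenter}, \cite[Chapter~8]{EGNO}.
\item The entries of $s$ and $T$ lie in $\Q(\zeta_N)$
\cite[Theorem~7.1]{NSCong}. Each $\sigma\in G:=\Gal(\Q(\zeta_N)/\Q)$
determines a permutation $\hat\sigma$ of $\cO(\cZ)$ and signs
$\epsilon_\sigma(A)$ such that
$\sigma(s_{AB})=\epsilon_\sigma(A)\,s_{\hat\sigma(A),B}$
\cite{CosteGannon,DLN}.
\item Every simple summand of $I(\one)$ has twist one. For each
$E\in\Irr(R)$ there is such a summand $B_E$, with $s_{0B_E}=1/f_E$, for
which $F(A)$ acts on $E$ by the scalar $\chi_{B_E}(A)$ for all $A$
\cite[Theorems~2.5 and~2.13]{OstrikRank3}; see
\cite[Section~2]{Schopieray} for this formulation.
\end{enumerate}

For $\sigma\in G$, define
\[
 Y_\sigma=\hat\sigma(0)\in\cO(\cZ),\qquad U_\sigma=[F(Y_\sigma)]\in R,\qquad
 u_\sigma(E)=\frac{f_E}{\sigma(f_E)}.
\]

\begin{lemma}\label{lem:units}
Let $\sigma\in G$.
\begin{enumerate}
\item One has $s_{Y_\sigma B}=\sigma(s_{0B})$ for all $B$. The object
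$Y_\sigma$ is self-dual and has twist one.
\item The element $U_\sigma$ acts on each $E\in\Irr(R)$ by $u_\sigma(E)$.
In particular $\FPdim(Y_\sigma)=\Delta/\sigma(\Delta)$.
\item Each $u_\sigma(E)$ is an algebraic unit whose conjugates all lie in
$[\Delta^{-1},\Delta]$.
\item If $\sigma$ fixes $\Delta$, then $U_\sigma=1$. The field $\Q(\Delta)$
is totally real and abelian, and contains every formal codegree.
\end{enumerate}
\end{lemma}
\begin{proof}
By (Z2), $\chi_B(Y_\sigma)=\epsilon_\sigma(0)\,\sigma(s_{0B})/s_{0B}$.
Taking $B=B_E$ shows that $U_\sigma$ acts on $E$ by
$\epsilon_\sigma(0)u_\sigma(E)$. For $E=\FP$ this scalar is positive, so
$\epsilon_\sigma(0)=1$. This proves (2) and the formula in (1). The numbers
$s_{0B}$ are real elements of an abelian field, so all $\chi_B(Y_\sigma)$
are real. Hence $Y_\sigma$ is self-dual. By \eqref{eq:trace},
\[
 [I(\one):Y_\sigma]=\tr(U_\sigma)=\sum_E\frac{m_E}{\sigma(f_E)}=1,
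\]
and (Z3) gives $\theta_{Y_\sigma}=1$.

The number $u_\sigma(E)$ is an eigenvalue of $U_\sigma$. It is therefore an
algebraic integer, and it is at most $\FPdim(Y_\sigma)\leq\Delta$. Its
inverse is $u_{\sigma^{-1}}(\sigma E)$, and its conjugates are the numbers
$u_\sigma(\gamma E)$ with $\gamma\in\Aut(\C)$. This proves (3).

If $\sigma$ fixes $\Delta$, then $F(Y_\sigma)$ is invertible. Its eigenvalues
$u_\sigma(E)$ are then positive roots of unity, so they all equal one. Thus
$U_\sigma=1$ and $\sigma$ fixes every $f_E$. Since
$f_E=1/s_{0B_E}\in\Q(\zeta_N)$, assertion (4) follows.
\end{proof}

\section{Second indicators and a uniform dimension bound}\label{sec:uniform}
In this section $\cC$ is spherical of rank $r$ and odd exponent $N$. Let
$\sigma_2\in G$ send $\zeta_N$ to $\zeta_N^2$, and put $\tau=\sigma_2^{-1}$.

\begin{theorem}\label{thm:uniform}
Let $\cC$ be a spherical fusion category of rank $r$ and odd exponent.
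\begin{enumerate}
\item If $\FPdim(\cC)$ is irrational, then $\sigma_2$ acts nontrivially on
the dimension field.
\item If $\sigma_2$ generates the Galois group of the dimension field, then
\[
 \FPdim(\cC)\leq r^{2^{r+1}}.
\]
This applies in particular when $\FPdim(\cC)$ is rational or has prime degree.
\end{enumerate}
\end{theorem}

\subsection{The sum of the self-dual simple objects}
For $k\geq1$, the Frobenius--Schur indicators of $X\in\cO(\cC)$ are given by
\begin{equation}\label{eq:indicator}
 \nu_k(X)=\sum_{A\in\cO(\cZ)}[F(A):X]\,\theta_A^k\,s_{0A}
\end{equation}
\cite[Theorem~4.1]{NSExp}. The second indicator is $\pm1$ if $X$ is
self-dual, and is zero otherwise.

\begin{lemma}\label{lem:indicator}
One has $[F(Y_\tau):X]=\nu_2(X)$ for every $X\in\cO(\cC)$. Hence $U_\tau$ is
the sum of the self-dual simple objects of $\cC$, each taken once.
\end{lemma}
\begin{proof}
Let $\iota$ be the row vector with entries $[F(A):X]=[I(X):A]$. The $B$th
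entry of $\iota s^{-1}$ is $s_{0B}\overline{\chi_B(I(X))}$. Suppose it is
nonzero. The second isomorphism in \eqref{eq:induction} shows that $\chi_B$
vanishes on the kernel of $F:K_0(\cZ)\otimes\C\to R\otimes\C$. So $\chi_B$ is
a character of the image of $F$, which is a central subalgebra. Every
character of that subalgebra occurs on some $E\in\Irr(R)$. By (Z3), $B=B_E$
for some $E$, and so $\theta_B=1$. We conclude that
$\iota s^{-1}T^{-1}=\iota s^{-1}$.

The relation $(sT)^3=s^2$ gives $Ts=s^{-1}T^{-1}sT^{-1}$. Therefore
$\iota Ts=\iota T^{-1}$, that is,
\begin{equation}\label{eq:first-moment}
 \sum_A[F(A):X]\,\theta_A\,s_{AB}=\theta_B^{-1}[F(B):X]
 \qquad(B\in\cO(\cZ)).
\end{equation}
Now apply $\tau$ to \eqref{eq:indicator} with $k=2$. The left side is
rational, $\tau(\theta_A^2)=\theta_A$, and $\tau(s_{0A})=s_{AY_\tau}$ by
Lemma~\ref{lem:units}(1). Thus $\nu_2(X)$ equals the left side of
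\eqref{eq:first-moment} for $B=Y_\tau$. Since $\theta_{Y_\tau}=1$, it equals
$[F(Y_\tau):X]$.
\end{proof}

For example, the rank-four even part of the Haagerup subfactor has self-dual
simple objects of dimensions $1,\delta-1,\delta,\delta+1$, where
$\delta=(3+\sqrt{13})/2$. Their sum is $1+3\delta=\delta^2$, which is indeed
the ratio of $\Delta=(39+9\sqrt{13})/2$ to its conjugate.

\begin{corollary}\label{cor:square}
Every formal codegree $f$ of $\cC$ satisfies $\sigma_2(f)\leq rf^2$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:indicator}, $\tr(U_\tau U_\tau^*)$ is the number of
self-dual simple objects. By \eqref{eq:trace} and Lemma~\ref{lem:units}(2),
\[
 \sum_E\frac{m_Ef_E}{\tau(f_E)^2}=\tr(U_\tau U_\tau^*)\leq r.
\]
Hence $f_E\leq r\,\tau(f_E)^2$ for all $E$. Take $f_E=\sigma_2(f)$.
\end{proof}

\subsection{Landau's argument on Galois orbits}
\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
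(1) The spherical fusion category $\cZ$ has Frobenius--Perron dimension
$\Delta^2$. Its exponent is again $N$, since its center is
$\cZ\boxtimes\cZ^{\mathrm{rev}}$. Suppose that $\sigma_2$ fixes $\Delta$.
Apply Lemmas~\ref{lem:units}(4) and~\ref{lem:indicator} to $\cZ$ in place of
$\cC$. They show that the unit is the only self-dual simple object of $\cZ$.
By Lemma~\ref{lem:units}(1), every $Y_\sigma$ is then the unit. So
$\Delta/\sigma(\Delta)=\FPdim(Y_\sigma)=1$ for all $\sigma\in G$, and
$\Delta$ is rational.

(2) Let $O_1,\ldots,O_k$ be the Galois orbits in $\Irr(R)$, and put
$n_i=|O_i|$, so that $\sum_in_i\leq r$. Let $g_i$ be the smallest formal
codegree in $O_i$, and order the orbits so that $g_1\leq\cdots\leq g_k$. Let
$P_i$ be the product of the distinct conjugates of $g_i$. It is a positive
integer.

By Lemma~\ref{lem:units}(4) and the hypothesis, every conjugate of $g_i$ has
the form $\sigma_2^j(g_i)$ with $0\leq j<n_i$. Iterating
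Corollary~\ref{cor:square} gives $r\,\sigma_2^j(g_i)\leq(rg_i)^{2^j}$. Hence
\begin{equation}\label{eq:orbit-norm}
 P_i\leq(rg_i)^{2^{n_i}-1}.
\end{equation}

Put $Q_0=1$ and $Q_i=P_1\cdots P_i$. The sum $\sum_{E\in O_i}m_E/f_E$ is an
integer multiple of the trace of $1/g_i$ from $\Q(g_i)$ to $\Q$, so it lies
in $P_i^{-1}\Z$. For $0\leq i<k$, it follows from \eqref{eq:trace} that
\[
 \sum_{j>i}\sum_{E\in O_j}\frac{m_E}{f_E}
 =1-\sum_{j\leq i}\sum_{E\in O_j}\frac{m_E}{f_E}
\]
is a positive element of $Q_i^{-1}\Z$. The left side is at most $r/g_{i+1}$.
Thus $g_{i+1}\leq rQ_i$, and \eqref{eq:orbit-norm} gives
\[
 r^2Q_{i+1}=r^2Q_iP_{i+1}\leq(r^2Q_i)^{2^{n_{i+1}}}.
\]
By induction, $r^2Q_k\leq(r^2)^{2^r}$. All conjugates of $\Delta$ are at
least one, so $\Delta\leq Q_k\leq r^{2^{r+1}}$.

Finally, if $\Delta$ has prime degree, then $\sigma_2$ generates
$\Gal(\Q(\Delta)/\Q)$ by (1). If $\Delta$ is rational, that group is trivial.
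\end{proof}

\section{Fusion subcategories attached to formal codegrees}\label{sec:subcategory}
In this section $\cC$ is spherical, of arbitrary exponent. We write $h$ for
the absolute logarithmic Weil height. It is Galois invariant, and satisfies
$h(\alpha\beta)\leq h(\alpha)+h(\beta)$ and $h(\alpha^k)=|k|\,h(\alpha)$. For
a nonzero algebraic integer $\alpha$, it is the average of
$\log\max\{1,|\alpha'|\}$ over the conjugates $\alpha'$ of $\alpha$.

\begin{proposition}\label{prop:subcategory}
Let $\cC$ be a spherical fusion category of rank $r$, let $E\in\Irr(R)$, and
put $x=\Delta/f_E$. There is a fusion subcategory $\cB\subseteq\cC$ such that
\[
 \FPdim(\cB)\in\Q(x),\qquad h(x)\leq\log\bigl(r\FPdim(\cB)^2\bigr).
\]
\end{proposition}

For a fusion subcategory $\cY\subseteq\cZ$, let $\cY'$ be its M\"uger
centralizer. If $A\in\cO(\cY')$, then $\chi_A$ agrees with $\dim=\chi_0$ on
$\cY$. Moreover, for $W\in\cO(\cZ)$,
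\begin{equation}\label{eq:muger}
 \sum_{A\in\cO(\cY')}\dim(A)\,\chi_W(A)=
 \begin{cases}\dim(\cY')&\text{if }W\in\cY,\\0&\text{otherwise}\end{cases}
\end{equation}
\cite[Lemma~2.13 and Theorem~3.2]{MugerModular}. We also use that the formal
codegrees of a spherical fusion category lie in the field generated by the
categorical dimensions of its simple objects
\cite[Corollary~2.15]{OstrikRank3}.

\begin{proof}[Proof of Proposition~\ref{prop:subcategory}]
Let $H\subseteq G$ be the stabilizer of $x$. Let $\cY\subseteq\cZ$ be the
fusion subcategory generated by the $Y_\sigma$ with $\sigma\in H$. The simple
summands of the objects $F(A)$, for $A\in\cY'$, span a fusion subcategory
$\cB\subseteq\cC$, and $F:\cY'\to\cB$ is dominant.

\smallskip\noindent\emph{Step 1: $\FPdim(\cB)\in\Q(x)$.}
Let $A\in\cO(\cY')$ and $\sigma\in H$. By Lemma~\ref{lem:units}(1), the
equality $\chi_A(Y_\sigma)=\chi_0(Y_\sigma)$ reads
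\[
 \frac{\sigma(s_{0A})}{s_{0A}}=\frac{\sigma(s_{00})}{s_{00}}.
\]
So $\sigma$ fixes $\dim(A)=s_{0A}/s_{00}$. Thus all categorical dimensions in
$\cY'$ lie in $\Q(x)$. The formal codegree $\FPdim(\cY')$ therefore lies in
$\Q(x)$ as well. By Lemma~\ref{lem:equality}(2), every automorphism of $\C$
fixing $x$ fixes $\FPdim(\cB)$.

\smallskip\noindent\emph{Step 2: $\FPdim(\cY')\leq r\FPdim(\cB)^2$.}
For $X\in\cO(\cC)$, adjunction and \eqref{eq:induction} give the following
bound on the norm of $I(X)$ in $K_0(\cZ)$:
\[
 \|I(X)\|^2=[FI(X):X]=\sum_{W\in\cO(\cC)}\langle WX,XW\rangle\leq r\,d_X^2.
\]
The inequality holds because left and right multiplication by $X$ have norm
$d_X$. Consider $\xi=\sum_{X\in\cO(\cB)}d_X[I(X)]$. Its coefficient at
$A\in\cO(\cY')$ is $\sum_{X\in\cO(\cB)}[F(A):X]\,d_X=\FPdim(A)$. Hence
\[
 \FPdim(\cY')\leq\|\xi\|^2
 \leq\Bigl(\sqrt r\sum_{X\in\cO(\cB)}d_X^2\Bigr)^2=r\FPdim(\cB)^2.
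\]

\smallskip\noindent\emph{Step 3: $h(x)\leq\log\FPdim(\cY')$.}
For $B\in\cO(\cZ)$, put
\[
 n_B=\sum_{A\in\cO(\cY')}[B\otimes B^*:A]\dim(A).
\]
This is an algebraic integer. We have
$[B\otimes B^*:A]=[A\otimes B:B]\leq\FPdim(A)$, and every conjugate of
$\dim(A)$ has absolute value at most $\FPdim(A)$. So all conjugates of $n_B$
have absolute value at most $\FPdim(\cY')$. The Verlinde formula and
\eqref{eq:muger} give
\begin{align*}
 n_B&=\sum_{W\in\cO(\cZ)}|s_{BW}|^2
       \sum_{A\in\cO(\cY')}\dim(A)\,\overline{\chi_W(A)}\\
    &=\dim(\cY')\sum_{W\in\cO(\cY)}|s_{BW}|^2
     =\dim(\cY')\,s_{0B}^2\sum_{W\in\cO(\cY)}|\chi_B(W)|^2.
\end{align*}

Now let $B$ be $B_E$ or $B_{\FP}$. For $\sigma\in H$, the equality
$\sigma(x)=x$ means that $u_\sigma(E)=u_\sigma(\FP)$. Thus
$\chi_B(Y_\sigma)=\FPdim(Y_\sigma)$ for both choices of $B$. By
Lemma~\ref{lem:equality}(1), applied to the direct sum of these $Y_\sigma$,
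the character $\chi_B$ agrees with $\FPdim$ on $\cY$. Consequently
\[
 n_B=\dim(\cY')\FPdim(\cY)\,s_{0B}^2\neq0,
 \qquad
 x^2=\frac{s_{0B_E}^2}{s_{0B_{\FP}}^2}=\frac{n_{B_E}}{n_{B_{\FP}}}.
\]
It follows that $2h(x)\leq h(n_{B_E})+h(n_{B_{\FP}})\leq2\log\FPdim(\cY')$.
Together with Steps 1 and 2, this proves the proposition.
\end{proof}

\section{The reduction to quadratic dimensions}\label{sec:reduction}
Until Section~\ref{sec:completion}, $\cC$ is spherical of rank $r$. Put
\[
 L=\Q(\Delta),\qquad n=[L:\Q]\leq r,\qquad \Gamma=\Gal(L/\Q).
\]
Let $\cO_L$ be the ring of integers of $L$, and write $\Nm$ for the absolute
norm of an element or an ideal of $L$. By Lemma~\ref{lem:units}, all formal
codegrees lie in $L$, and $U_\sigma$ depends only on the image of $\sigma$ in
$\Gamma$. For $E\in\Irr(R)$ and $\sigma\in\Gamma$, put
\[
 x_E=\frac{\Delta}{f_E},\qquad
 v_E(\sigma)=\frac{\sigma(x_E)}{x_E}=\frac{u_\sigma(E)}{u_\sigma(\FP)}.
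\]
By Lemma~\ref{lem:units}(3), $v_E(\sigma)$ is a totally positive unit of
$\cO_L$, and
\begin{equation}\label{eq:unit-height}
 h(v_E(\sigma))\leq2\log\Delta.
\end{equation}
Let $\mathcal R\subseteq\Irr(R)$ consist of those $E$ for which $x_E$ is
rational. For $E\notin\mathcal R$, define the nonzero ideal
\[
 \mathfrak a_E=\bigl(v_E(\sigma)-1:\sigma\in\Gamma\bigr)\subseteq\cO_L.
\]

\subsection{Congruences with the Frobenius--Perron character}
The ideal $\mathfrak a_E$ measures how far the units $U_\sigma$ are congruent
on $E$ and on $\FP$. These congruences account for the norm of $\Delta$, up
to a rational factor.

\begin{lemma}\label{lem:norm}
Put $q=\sum_{E\in\mathcal R}m_Ex_E$, a positive rational number. Then
\[
 \Delta\leq\Nm(\Delta)\leq q^{\,n}\prod_{E\notin\mathcal R}\Nm(\mathfrak a_E).
\]
\end{lemma}
\begin{proof}
The first inequality holds because all conjugates of $\Delta$ are at least
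one. For the second, choose an element $\sigma_E\in\Gamma$ for each
$E\notin\mathcal R$, and consider
\[
 \xi=\prod_{E\notin\mathcal R}\bigl(U_{\sigma_E}-u_{\sigma_E}(E)\bigr)
 \in R\otimes\cO_L.
\]
It acts by zero on every representation outside $\mathcal R$. On a
representation in $\mathcal R$, each $U_\sigma$ acts by $u_\sigma(\FP)$, so
$\xi$ acts by
\[
 \pi=\prod_{E\notin\mathcal R}u_{\sigma_E}(\FP)\bigl(1-v_E(\sigma_E)\bigr).
\]
By \eqref{eq:trace},
\[
 \frac q\Delta\,\pi=\pi\sum_{E\in\mathcal R}\frac{m_E}{f_E}=\tr(\xi)\in\cO_L.
\]
The numbers $u_\sigma(\FP)$ are units. As the $\sigma_E$ vary, the elements
$\pi$ therefore generate the ideal $\prod_{E\notin\mathcal R}\mathfrak a_E$.
Hence $(q/\Delta)\prod_{E\notin\mathcal R}\mathfrak a_E$ is a nonzero
integral ideal, and its norm is at least one.
\end{proof}

\subsection{Common divisors of units}
We use the following consequence of the Subspace Theorem.

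\begin{theorem}[Corvaja--Zannier]\label{thm:cz}
Let $L$ be a number field of degree $n$, and let $\varepsilon>0$. There is a
constant $c_0=c_0(L,\varepsilon)\geq0$ such that, for all multiplicatively
independent units $u,v\in\cO_L^\times$, the ideal $(u-1,v-1)$ satisfies
\[
 \frac1n\log\Nm\bigl((u-1,v-1)\bigr)\leq\varepsilon\max\{h(u),h(v)\}+c_0.
\]
\end{theorem}

This is inequality (1.3) of \cite{CZ} for the group
$\cO_L^\times\times\cO_L^\times$; see also \cite[Proposition~2]{CZ}. We have
dropped the archimedean terms, which are nonnegative, and absorbed the
finitely many exceptional pairs into $c_0$. The next lemma shows that the
theorem applies to $\mathfrak a_E$ except in the quadratic case.

\begin{lemma}\label{lem:independent}
If $x_E$ has degree at least three, then two of the units $v_E(\sigma)$ are
multiplicatively independent.
\end{lemma}
\begin{proof}
Write $v=v_E$, and let $V$ be the group generated by the $v(\sigma)$. It is
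torsion-free, since its elements are positive. The identity
\begin{equation}\label{eq:cocycle}
 v(\gamma\sigma)=v(\gamma)\,\gamma\bigl(v(\sigma)\bigr)
\end{equation}
shows that $V$ is stable under $\Gamma$. Suppose that $V$ has rank at most
one. Then $\Aut(V)$ has order at most two, so a subgroup
$\Gamma_1\subseteq\Gamma$ of index at most two acts trivially on $V$. By
\eqref{eq:cocycle}, $v$ restricts to a homomorphism from the finite group
$\Gamma_1$ to the torsion-free group $V$. This homomorphism is trivial, so
$\Gamma_1$ fixes $x_E$. Then $x_E$ has degree at most two, a contradiction.
Thus $V$ has rank at least two, and two of its generators are independent.
\end{proof}

\begin{proposition}\label{prop:spherical}
There is a constant $c_1(r,L)$ such that every spherical fusion category
$\cC$ of rank $r$ with dimension field $L$ satisfies
\[
 \FPdim(\cC)\leq c_1(r,L)\,M(\cC)^{8r[L:\Q]}.
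\]
\end{proposition}
\begin{proof}
Put $\lambda=\log(rM(\cC)^2)\geq0$. If $x_E$ has degree at most two, then the
subcategory given by Proposition~\ref{prop:subcategory} has dimension at most
$M(\cC)$. Hence
\begin{equation}\label{eq:small-degree}
 h(x_E)\leq\lambda\qquad\text{whenever }[\Q(x_E):\Q]\leq2.
\end{equation}
Take $\varepsilon=1/(4r^2)$ in Theorem~\ref{thm:cz}. We estimate the factors
in Lemma~\ref{lem:norm} according to the degree of $x_E$.

\smallskip\noindent\emph{Degree one.}
A positive rational number $x$ is at most $e^{h(x)}$, and $\sum_Em_E\leq r$.
So \eqref{eq:small-degree} gives
\[
 \log q\leq\log r+\lambda.
\]

\smallskip\noindent\emph{Degree two.}
Choose $\sigma$ with $v=v_E(\sigma)\neq1$. Then
$h(v)\leq2h(x_E)\leq2\lambda$. Since $v$ is an algebraic integer,
$\Nm(v-1)\leq2^ne^{nh(v)}$. As $v-1\in\mathfrak a_E$, we obtain
\[
 \log\Nm(\mathfrak a_E)\leq n(\log2+2\lambda).
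\]

\smallskip\noindent\emph{Degree at least three.}
By Lemma~\ref{lem:independent}, $\mathfrak a_E$ contains $u-1$ and $v-1$ for
two independent units $u,v$ among the $v_E(\sigma)$. Theorem~\ref{thm:cz} and
\eqref{eq:unit-height} give
\[
 \log\Nm(\mathfrak a_E)\leq n(2\varepsilon\log\Delta+c_0).
\]

At most $r-1$ representations lie outside $\mathcal R$. Lemma~\ref{lem:norm}
therefore yields
\[
 \log\Delta\leq n(\log r+\lambda)
 +n(r-1)\bigl(\log2+2\lambda+c_0+2\varepsilon\log\Delta\bigr).
\]
Since $n\leq r$, we have $2\varepsilon n(r-1)\leq1/2$. Hence
\[
 \log\Delta\leq2n\log r+2n(r-1)(\log2+c_0)+4nr\lambda.
\]
Substituting $\lambda=\log r+2\log M(\cC)$ completes the proof.
\end{proof}

\subsection{Completion of the proofs}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\widetilde\cC$ be the sphericalization of $\cC$
\cite[Remark~3.1]{ENO}, \cite[Section~7.21]{EGNO}. It is a spherical fusion
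category with a tensor functor to $\cC$ that sends simple objects to simple
objects. Each simple object of $\cC$ has exactly two lifts, and these are
exchanged by tensoring with the nontrivial lift $\eta$ of $\one$. Thus
$\widetilde\cC$ has rank $2r$ and dimension $2\Delta$. Its dimension field is
$L=\Q(\Delta)$, which has degree at most $r$.

Let $\widetilde\cB\subseteq\widetilde\cC$ be a fusion subcategory, with image
$\cB\subseteq\cC$. Each simple object of $\cB$ has two lifts in
$\widetilde\cB$ if $\eta\in\widetilde\cB$, and one lift otherwise. So
$\FPdim(\widetilde\cB)/\FPdim(\cB)$ is $1$ or $2$. It follows that
$M(\widetilde\cC)\leq2M(\cC)$. Proposition~\ref{prop:spherical} now gives
\[
 2\Delta\leq c_1(2r,L)\,\bigl(2M(\cC)\bigr)^{16r^2}.
\]
The theorem follows because $K$ has finitely many subfields $L$.
\end{proof}

A bound on the dimension implies finiteness. Indeed, the fusion coefficients
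of $\cC$ are at most $\sqrt\Delta$, so only finitely many fusion rings of rank
$r$ have dimension below a given bound. Each has finitely many
categorifications by Ocneanu rigidity \cite[Theorem~2.28]{ENO}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cC$ be spherical of rank $r$ and odd exponent $N$, with
$\FPdim(\cC)\in K$. We first check that every fusion subcategory
$\cB\subseteq\cC$ has odd exponent. By \eqref{eq:indicator} and
\eqref{eq:induction}, $\nu_N(X)=\dim(X)$ for every $X\in\cO(\cC)$. The
indicators of an object of $\cB$ are the same in $\cB$ and in $\cC$. Apply
\eqref{eq:indicator} to $\cB$, multiply by $\dim(X)$, and sum over
$X\in\cO(\cB)$. This gives
\[
 \sum_{A\in\cO(\cZ(\cB))}\dim(A)^2\,\theta_A^N=\dim(\cB)^2
 =\sum_{A\in\cO(\cZ(\cB))}\dim(A)^2.
\]
Each $\dim(A)^2$ is positive, so $\theta_A^N=1$ for all $A$. Hence the
exponent of $\cB$ divides $N$.

Since $\cB$ has rank at most $r$, Theorem~\ref{thm:uniform}(2) shows that
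$\FPdim(\cB)\leq r^{2^{r+1}}$ whenever $\FPdim(\cB)$ has degree at most two.
Thus $M(\cC)\leq r^{2^{r+1}}$. By Theorem~\ref{thm:reduction}, $\FPdim(\cC)$
is bounded in terms of $r$ and $K$.
\end{proof}

\begin{corollary}\label{cor:reduction}
Let $r\geq1$ and let $K$ be a number field. The following are equivalent.
\begin{enumerate}
\item Only finitely many fusion categories of rank at most $r$ have
Frobenius--Perron dimension in $K$.
\item For each quadratic subfield $L\subseteq K$, only finitely many fusion
categories of rank at most $r$ have Frobenius--Perron dimension in $L$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (1) implies (2). Assume (2), and let $\cC$ have rank at most $r$ and
dimension in $K$. By Lemma~\ref{lem:equality}(2), every fusion subcategory of
$\cC$ has dimension in $K$. Those of quadratic dimension are bounded by (2),
and those of rational dimension by \cite[Proposition~8.38]{ENO}. So $M(\cC)$
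is bounded, and Theorem~\ref{thm:reduction} applies.
\end{proof}

\begin{corollary}\label{cor:ramification}
Let $r\geq1$ and let $S$ be a finite set of primes. Only finitely many
spherical fusion categories of rank $r$ and odd exponent have a dimension
field that has prime degree or is unramified outside $S$.
\end{corollary}
\begin{proof}
The first case is Theorem~\ref{thm:uniform}(2). In the second case the
dimension field has degree at most $r$. By Hermite's theorem it belongs to a
finite set, and Theorem~\ref{thm:main} applies.
\end{proof}

\smallskip
The remaining quadratic case cannot be settled by the integrality of the
units $U_\sigma$ alone. For $m\geq1$, the fusion ring with basis $\{1,X\}$ and
$X^2=1+mX$ has two conjugate formal codegrees, and the element $1+mX$ has the
eigenvalues required by Lemma~\ref{lem:units}(2). In odd exponent,
Lemma~\ref{lem:indicator} forces $m=1$. By Corollary~\ref{cor:reduction}, a
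dimension bound for quadratic fields in even exponent would prove
rank-finiteness for all fusion categories over every number field.

\end{document}
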